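\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\bk{\mathbf k}
\def\bt{\mathbf t}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\rk{\operatorname{rk}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\setcounter{tocdepth}{1}

\title[Linear superpositions]{On Linear Superpositions with Continuously Differentiable Inner Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that sums of continuous functions of two variables, composed with finitely many fixed $C^1$ mappings, are never dense among the continuous functions of three variables. Fridman proved this for $C^2$ mappings in 1972, and it is false for Lipschitz mappings. In every dimension, and with arbitrary continuous weights, the corresponding statement is proved for mappings no two of which share a first integral. Both results rest on local bounds for approximate solutions of a linear functional equation.
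\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert's thirteenth problem concerns the representation of functions of three variables by functions of two. This paper treats its linear form. Fix a finite index set $J$, continuous \emph{weights} $p_j:[0,1]^n\to\R$, and continuous \emph{inner mappings} $q_j:[0,1]^n\to\R^k$, where $k<n$. Let $V$ be the space of all linear superpositions
\begin{equation}\label{super}
h=\sum_{j\in J}p_j\cdot(F_j\circ q_j),
\end{equation}
with arbitrary continuous \emph{outer functions} $F_j:\R^k\to\R$. We ask how much regularity of the inner mappings is needed to prevent $V$ from being dense in $C([0,1]^n)$. A subspace that is not dense is nowhere dense. In that case $V$ is annihilated by a nonzero measure, and some polynomial lies at positive distance from it.

\subsection{Background}
Kolmogorov \cite{Kol} showed that $V$ can equal $C([0,1]^n)$, even with $k=1$ and $p_j\equiv1$. Fridman \cite{F67} showed that the inner functions in Kolmogorov's theorem can be taken to be Lipschitz. In the opposite direction, Vitushkin and Henkin \cite{V64}, \cite{H64}, \cite{VH} proved that for $k=1$, the space $V$ is nowhere dense whenever the inner functions are $C^1$. The threshold for $k=1$ has thus been known since the 1960s. See \cite{V04} for the history.

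Less is known for $k\ge2$. Fridman \cite{F72} treated Hilbert's case $(n,k)=(3,2)$, with $p_j\equiv1$, and proved that $V$ is nowhere dense, even in $L^2$, when the inner mappings are $C^2$. Kaufman \cite{Kau} used the Riemann--Lebesgue lemma to show, for smooth inner mappings in any dimension, that not every continuous function is a superposition. His argument does not exclude density, since the outer functions of an approximating sequence may be unbounded.

\subsection{Two questions}
These works leave the following problem.

\begin{question}\label{Q1}
Let $2\le k<n$. Is $V$ nowhere dense whenever the inner mappings are $C^1$?
\end{question}

The obstacle is cancellation among large terms in \eqref{super}. This leads to a second question.

\begin{question}\label{Q2}
Are there a ball $U$ and a constant $C$ such that each $h$ in the closure of $V$ agrees on $U$ with a superposition whose outer functions are bounded by $C\norm h_\infty$?
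\end{question}

\subsection{Content of paper}
Theorem~\ref{main} answers Question~\ref{Q1} affirmatively for $k=2$ and $p_j\equiv1$, with no further hypothesis on the inner mappings. By \cite{F67}, the class $C^1$ cannot be replaced by the Lipschitz class. Theorem~\ref{thm:three} admits continuous weights. Theorem~\ref{thm:alln} answers both questions for all $n$ and $k$, and all continuous weights, provided that no two distinct inner mappings share a first integral. We do not resolve Question~\ref{Q1} in full. The remaining cases are listed in \S\ref{sec:remarks}.

The proof studies families of tuples of outer functions for which the sum \eqref{super} is much smaller than its terms. In \S\ref{sec:nofirst} we attach to such a family a semicontinuous function that records its local order of magnitude. The equation forces the lower envelope of this function to be invariant along two foliations. In the absence of common first integrals, the magnitude is therefore constant on some ball, and a compactness argument applies there.

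Common first integrals can produce infinite-dimensional spaces of exact solutions of the homogeneous equation. These are described, for $n=3$, in \S\ref{sec:planar}. In \S\S\ref{sec:prop}--\ref{sec:removal} we show that, modulo exact solutions, a bound on an arbitrarily small ball implies a bound on a fixed ball. In \S\ref{sec:gain} we obtain a gain on a small ball. The two facts are combined in \S\ref{sec:complete}.

Several devices are borrowed. Christ's analysis of sublevel sets \cite[\S\S11, 17]{Christ} solves for one unknown along a leaf, normalizes a large approximate solution by its size, and subtracts exact solutions of the homogeneous equation to recover compactness. We use each of these steps, although his estimates, which require far more smoothness, are not available here. Lemma~\ref{words} is a form of the orbit argument of Chow and Sussmann \cite{Sus}. Propagation by tangent balls is familiar from maximum principles \cite{Bony}. The extension of a solution from a dense open set in Lemma~\ref{planar} is an automatic continuity argument of the kind found in \cite{Jar}. The passage from Question~\ref{Q2} to Question~\ref{Q1} is Kaufman's.

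\section{Examples}

\begin{example}
Let the $q_j$ be linear and $p_j\equiv 1$. For small nonzero $v_j\in\ker q_j$, a translate of the convolution of the measures $\delta_{v_j}-\delta_0$ annihilates $V$. For nonlinear mappings, translations along the fibers need not commute, and this construction fails.
\end{example}

\begin{example}
Let $q_1(x)=(x_2,x_3)$ and $q_2(x)=(x_1,x_3-A(x_1,x_2))$. If $A=A_1(x_1)+A_2(x_2)$, then every function of $x_3-A_2(x_2)$ factors through both mappings. If $A\in C^2$ is not of this form, one can pass to an open set on which $\partial_1\partial_2A\ne0$, and this derivative measures the failure of integrability uniformly. For $A\in C^1$ that reduction is unavailable.
\end{example}

\begin{example}
Let $q_1=(x_1,x_3)$, $q_2=(x_2,x_3)$, and $q_3=(x_1+x_2+x_3w(x_1,x_2),\,x_3)$. For any continuous $a$, the function $a(x_3)\,x_3\,w(x_1,x_2)$ is a superposition, with outer functions of size $|a|$. If $a$ is concentrated near $0$, the sum is much smaller than its terms. Thus large cancellations can occur near a single level surface of a common first integral. The ball $U$ will be chosen to avoid such surfaces.
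\end{example}

\section{Integrability and twisting}\label{sec:twist}

Let $q_j$ be $C^1$ submersions, with fibers of positive dimension, defined near a point of $\R^n$. Adjoining linear functions to $q_j$ produces a $C^1$ chart. Let $\Phi^j_t$ denote translation by $t$ in the adjoined coordinates. It is jointly $C^1$ in $(x,t)$, and it moves points along the level sets of $q_j$, which we call $j$--\emph{leaves}. We work in a small open ball $\Omega$, which will be shrunk finitely many times. Translations are used only along segments that remain in the open set under discussion.

A function is $j$--\emph{invariant} if it is continuous and is locally a function of $q_j$. A \emph{common first integral} of $q_i,q_j$ on an open set is a $C^1$ function, with nowhere vanishing gradient, that is both $i$--invariant and $j$--invariant.

\begin{lemma}\label{words}
Let $j_1,\dots,j_n$ be indices such that $q_{j_k},q_{j_{k+1}}$ have no common first integral on any nonempty open set, for each $k<n$. Then the derivative of
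$\Phi^{j_n}_{t_n}\circ\cdots\circ\Phi^{j_1}_{t_1}(x)$
with respect to $\bt=(t_1,\dots,t_n)$ is surjective for a dense open set of $(x,\bt)$.
\end{lemma}

\begin{proof}
Let $\Psi_k(x,\bt)$ be the composition of the first $k$ factors, and let $E_k$ be the range of $\partial_\bt\Psi_k$. On a dense open set, all the dimensions $e_k=\dim E_k$ are locally constant. Write $T_j$ for the tangent space to the $j$--leaf. Then $E_k\supset T_{j_k}$, and $E_{k+1}$ is the image of $E_k+T_{j_{k+1}}$ under $d\Phi^{j_{k+1}}_{t_{k+1}}$.

Suppose that $e_{k+1}=e_k<n$ on an open set, so that $E_k\supset T_{j_{k+1}}$ there. Choose $e_k$ coordinates of $\bt$ whose partial derivatives span $E_k$. Since $\partial_x\Psi_k$ is invertible, we can adjoin $n-e_k$ coordinates of $x$ so that $\Psi_k$ becomes a local diffeomorphism when the other variables are frozen. Any one of these $x$--coordinates is then a common first integral of $q_{j_k},q_{j_{k+1}}$. This is excluded, so $e_k$ increases strictly until it reaches $n$.
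\end{proof}

Now let $n=3$, and suppose that the leaves are curves whose tangent fields $X_j=\partial_t\Phi^j_t|_{t=0}$ are pairwise linearly independent. Let $\Pi_{ij}$ be the continuous plane field spanned by $X_i,X_j$. Shrink $\Omega$ so that each determinant $\det(X_i,X_j,X_l)$ vanishes either identically or nowhere. Then
\begin{equation}\label{separated}
\text{any two of the plane fields agree either everywhere or nowhere.}
\end{equation}
For each of these plane fields $\Pi$, set $J_\Pi=\{j:X_j\in\Pi\}$.

After further shrinking, each $\Pi$ is of one of two kinds. It is \emph{integrable} if $\Pi=\ker ds_\Pi$ for a $C^1$ function $s_\Pi$ defined near $\overline\Omega$. It is \emph{twisted} if no nonempty open subset of $\Omega$ carries such a function.

\begin{lemma}\label{twist}
Let $\Pi_{ij}$ be twisted. For each ball $B\subset\Omega$ there are a ball $B'\subset B$ and a number $t_{ij}$ such that for every $x\in B'$, the $i$--arc from $x$ to $\Phi^i_{t_{ij}}(x)$ lies in $B$, and the plane $d\Phi^i_{t_{ij}}\Pi_{ij}(x)$ contains no $X_l$ with $l\ne i$.
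\end{lemma}

\begin{proof}
Let $x_0$ be the center of $B$. Suppose that $d\Phi^i_t\Pi_{ij}(x)=\Pi_{ij}(\Phi^i_tx)$ for all $(x,t)$ near $(x_0,0)$. Take a curve $c$ through $x_0$ transverse to $\Pi_{ij}$. In the chart $(t_1,t_2,s)\mapsto\Phi^i_{t_2}\Phi^j_{t_1}c(s)$ we then have $\ker ds=\Pi_{ij}$, a contradiction.

Thus the two planes differ for some $(x,t)$ arbitrarily near $(x_0,0)$. The first plane is close to $\Pi_{ij}$, so by \eqref{separated} it also differs from every other $\Pi_{il}$. Since it contains $X_i$, it contains no other $X_l$. This condition is open in $x$.
\end{proof}

\section{Formulations of results}

\begin{theorem}\label{main}
Let $n\ge3$, and let $q_j:[0,1]^n\to\R^2$ be finitely many $C^1$ mappings. The sums $\sum_jF_j\circ q_j$, with $F_j\in C(\R^2)$, form a nowhere dense subspace of $C([0,1]^n)$.
\end{theorem}

We say that $V$ has the \emph{local representation property} if the answer to Question~\ref{Q2} is affirmative, with continuous outer functions.

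\begin{theorem}\label{thm:three}
Let $q_j:[0,1]^3\to\R^2$ be $C^1$, and let the $p_j$ be continuous. Suppose that at some interior point, no $p_j$ vanishes and the kernels of the $dq_j$ are distinct lines. Then $V$ has the local representation property and is nowhere dense.
\end{theorem}

\begin{theorem}\label{thm:alln}
Let $n\ge2$. Let $q_j:[0,1]^n\to\R^{k_j}$, with $k_j<n$, be finitely many $C^1$ mappings that are submersions on an open ball $\Omega$. Suppose that for $i\ne j$, the mappings $q_i,q_j$ have no common first integral on any nonempty open subset of $\Omega$. Then for any finitely many continuous weights $p_{j,l}$, the space of sums
\[
\sum_{j,l}p_{j,l}\cdot(F_{j,l}\circ q_j),\qquad F_{j,l}\in C(\R^{k_j}),
\]
has the local representation property and is nowhere dense.
\end{theorem}

\section{Reductions}\label{sec:reductions}

Write $\norm f_E=\sup_E|f|$.

\subsection{Local representation implies nowhere density}
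Suppose that the $q_j$ are submersions on $U$ and that $V$ is dense. Choose $\xi\in\R^n$ that is orthogonal to none of the leaves at some point of $U$. Let $\eta\ge0$ be a nonzero continuous function supported near that point. By the local representation property, $\cos(\lambda\xi\cdot x)$ has the form \eqref{super} on $U$, with outer functions bounded uniformly in $\lambda$. Use $C^1$ coordinates that include $q_j$ and $\xi\cdot x$, and integrate first in the variable $\xi\cdot x$. The Riemann--Lebesgue lemma gives
\[
\int\eta\,p_j\,(F_j\circ q_j)\cos(\lambda\xi\cdot x)\,dx=o(1)\,\norm{F_j}_\infty
\quad\text{as }\lambda\to\infty .
\]
Summing over $j$ gives $\int\eta\cos^2(\lambda\xi\cdot x)\,dx\to0$, which is false.

\subsection{Theorem~\ref{thm:three} implies Theorem~\ref{main}}
By restricting to a three-dimensional face of the cube, we may take $n=3$. Pass to a ball on which each $dq_j$ has constant rank. Locally, $q_j$ is then a continuous function of a $C^1$ submersion to $\R^2$, and replacing $q_j$ by this submersion only enlarges the space. If two submersions have the same kernel throughout the ball, each is locally a function of the other, and one may be discarded. Otherwise, pass to a smaller ball on which their kernels differ. After finitely many steps, Theorem~\ref{thm:three} applies on a small cube. Density on $[0,1]^3$ would imply density on that cube.

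\subsection{Independent weights}\label{sec:weights}
In Theorem~\ref{thm:alln}, let $P_j$ be the row vector $(p_{j,l})_l$. For a ball $B$, consider the largest dimension spanned by the vectors $P_j(x)$ as $x$ ranges over the part of one level set of $q_j$ in $B$. Choose $B$ to minimize this number $r$, and choose a level $u_0$ attaining it. For $u$ near $u_0$, the span at level $u$ has dimension $r$ and varies continuously. Hence on a smaller ball, $P_j=P_j'\cdot(T\circ q_j)$, where $T$ is continuous and $P'_j$ consists of $r$ of the entries of $P_j$.

Replace $P_j$ by $P_j'$, or discard $j$ if $r=0$. By minimality, every nonempty open subset of the smaller ball contains $r$ points of one leaf at which the vectors $P_j'$ are linearly independent.

\subsection{Families}
Let $\nu$ range over the nonempty finite sets of compactly supported finite signed measures on $\Omega$. Fix an ultrafilter containing all sets $\{\nu:\nu\supset\nu_0\}$. The word ``eventually'', and all limits in $\nu$, refer to this ultrafilter. In particular the cardinality $|\nu|$ tends to infinity. Write $\bff\perp\nu$ if every scalar component of $\bff$ has integral zero against every $\mu\in\nu$.

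A \emph{family} is an object indexed by $\nu$; the index is usually suppressed. A \emph{scale} is a family $M$ of positive numbers. Write $A\lesssim M$ if there is a constant $C$ such that $|A|\le CM$ eventually. Any two scales are comparable under $\lesssim$.

A family of functions $f$ is $M$--\emph{bounded at} $x$ if $\norm f_W\lesssim M$ for some neighborhood $W$ of $x$. It is \emph{weakly $M$--bounded at} $x$ if, for some such $W$, we have $\int f\,d\mu\lesssim M$ for each finite measure $\mu$ compactly supported in $W$. Both conditions hold on open sets of points. We say that they hold \emph{generically} on an open set if they hold on a dense subset of it. For a $j$--invariant family, $M$--boundedness propagates along $j$--leaves. If $\bff^\nu\perp\nu$ for all $\nu$, then $\bff$ is weakly $M$--bounded everywhere, for every $M$.

\section{Systems without common first integrals}\label{sec:nofirst}

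In this section $n$ is arbitrary. Let $P_j$ be bounded continuous $d\times r_j$ matrix-valued functions on $\Omega$. Let $\cF(U)$ be the space of tuples $\bff=(f_j)$ of bounded $j$--invariant functions $f_j:U\to\R^{r_j}$, and set $L\bff=\sum_jP_jf_j$. We make two assumptions.
\begin{itemize}
\item[(H1)] For $i\ne j$, the mappings $q_i,q_j$ have no common first integral on any nonempty open set.
\item[(H2)] For each $j$, every nonempty open set contains finitely many points of one $j$--leaf at which the kernels of $P_j$ have trivial intersection.
\end{itemize}

For a ball $W$, the levels $u$ such that these kernels intersect trivially along $W\cap q_j^{-1}(u)$ form a dense open subset of $q_j(W)$. Let $W$ range over the \emph{rational} balls, those with rational center and radius. We obtain a residual set $\mathcal R\subset\Omega$ such that for each $x\in\mathcal R$ and each $j$, the kernels of $P_j$ intersect trivially along every nonempty relatively open part of the $j$--leaf through $x$.

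\begin{lemma}\label{expansion}
Every ball $B\subset\Omega$ contains a ball $U$ with the following properties. The inequalities hold for all $\bff\in\cF(B)$.

{\rm(a)} For each $x\in U$ and each dense open $G\subset B$, there are a neighborhood $W$ of $x$ and a compact $K\subset G$ such that
$\norm\bff_W\le C\norm{L\bff}_B+C\norm\bff_K$.

{\rm(b)} For each $\eps>0$ there are finitely many measures $\mu_i$, compactly supported in $B$, such that
\[
\norm\bff_U\le C\norm{L\bff}_B+\eps\norm\bff_B+\sum_i\Big|\int\bff\,d\mu_i\Big|.
\]
\end{lemma}

\begin{proof}
Consider the tree of sequences $\omega=(j_1,l_1,\dots,j_k,l_k)$, where $0\le k\le n$, consecutive indices $j_i$ are distinct, and $1\le l_i\le r_{j_i}$. Give each nonempty $\omega$ its own small parameter $t_\omega$, and let $\bt$ be the collection of these. Define $x_\emptyset=x$ and
\[
x_{(\omega,j,l)}=\Phi^j_{t_{(\omega,j,l)}}(x_\omega).
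\]
Impose two kinds of conditions on $(x,\bt)$. First, for each $\omega$ with $k<n$ and each admissible $j$, the matrices $P_j(x_{(\omega,j,l)})$, $1\le l\le r_j$, have trivial common kernel. Second, $\partial_\bt x_\omega$ is surjective for each $\omega$ with $k=n$.

Each condition is open. Those of the second kind are dense by Lemma~\ref{words}. For one of the first kind, perturb $x$ so that $x_\omega\in\mathcal R$. Then perturb the $r_j$ parameters in turn, each time reducing the common kernel if it is not yet trivial. Thus all the conditions hold on a neighborhood of a compact product $\overline U\times\overline T$ of small balls, and all the translation segments lie in a compact subset of $B$.

At each point $x_{(\omega,j,l)}$ we have $P_jf_j=L\bff-\sum_{i\ne j}P_if_i$, and $f_j$ takes the value $f_j(x_\omega)$. By the first condition, these equations can be solved for $f_j(x_\omega)$ with continuous coefficients. Iterating $n$ times gives
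\begin{equation}\label{tree}
\bff(x)=\sum_{\omega:\,k=n}A_\omega(x,\bt)\,\bff(x_\omega)+O(\norm{L\bff}_B)
\end{equation}
on $\overline U\times\overline T$, with continuous matrices $A_\omega$.

For (a), the maps $\bt\mapsto x_\omega$ are open, so $\bt$ can be chosen with all the points $x_\omega$ in \eqref{tree} lying in $G$. Keep this $\bt$ and vary $x$ slightly.

For (b), integrate \eqref{tree} against a continuous probability density with small support in $T$, shrinking $U$ if necessary. In each term take $x_\omega$ as $n$ of the integration variables. The sum becomes $\int\mathcal K(x,y)\bff(y)\,dy$, with $\mathcal K$ continuous and compactly supported in $y\in B$. Approximate $x$ by the points of a sufficiently fine finite net.
\end{proof}

The error term in (b) is measured on the larger ball $B$, so it cannot be absorbed directly. We show next that a ball can be found on which it can.

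\begin{proposition}\label{generic}
Let $\bff$ be a family in $\cF(\Omega)$. If $L\bff$ is generically $M$--bounded and $\bff$ is generically weakly $M$--bounded, then $\bff$ is generically $M$--bounded.
\end{proposition}

\begin{proof}
Every nonempty open set contains a ball $B_0$ such that $\norm{L\bff}_{B_0}\lesssim M$ and $\int\bff\,d\mu\lesssim M$ for all $\mu$ compactly supported in $B_0$. It suffices to find one point of $B_0$ at which $\bff$ is $M$--bounded. If there is only one index, this follows from (H2). Assume that there are at least two.

For rational balls $B\subset B_0$, set $N_j(B)=M+\norm{f_j}_B$. A countable totally ordered set embeds in $[0,1]$. So we can assign numbers $[N]\in[0,1]$ to these scales in such a way that $[N]\le[N']$ if and only if $N\lesssim N'$. Define
\[
m_j(x)=\inf_{B\ni x}[N_j(B)],\qquad m=\max_jm_j .
\]
These functions are upper semicontinuous, and $m_j$ is locally constant along $j$--leaves.

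Let $x\in\mathcal R\cap B_0$. Near $x$, we can solve for $f_j$ from the equation at points arbitrarily close to $x$. Hence $m_j(x)\le\max_{i\ne j}m_i(x)$ for each $j$, so the maximum defining $m(x)$ is attained at least twice. There are therefore $i\ne j$ such that $m_i=m_j=m$ on a dense subset of some ball.

An upper semicontinuous function has the same infimum over an open set as over any dense subset of it. So on this ball $m_i$, $m_j$ and $m$ have the same lower envelope $\underline m(x)=\liminf_{y\to x}m(y)$. This envelope is locally constant along both $i$--leaves and $j$--leaves. By Lemma~\ref{words}, applied to $i,j,i,j,\dots$, it equals a constant $c$ on some ball $B$.

Thus $m\ge c$ on $B$, while for each $c'>c$ the set $\{m<c'\}$ is open and dense in $B$. Apply Lemma~\ref{expansion}(a) with this set as $G$, and cover $K$ by finitely many rational balls on which all $[N_l]$ are less than $c'$. We find that $m<c'$ throughout $U$. Since $U$ does not depend on $c'$, we conclude that $m\equiv c$ on $U$. By another finite covering,
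\begin{equation}\label{constant}
\max_l[N_l(B')]=c\quad\text{for every rational ball }B'\Subset U.
\end{equation}

Fix such a ball $B_1$, and apply Lemma~\ref{expansion}(b) in it. We obtain a rational ball $B_2\subset B_1$ such that for each $\eps>0$, eventually
\[
\norm\bff_{B_2}\le C_\eps M+\eps\norm\bff_{B_1}.
\]
By \eqref{constant}, $\norm\bff_{B_1}\lesssim M+\norm\bff_{B_2}$. Choosing $\eps$ small gives $\norm\bff_{B_2}\lesssim M$.
\end{proof}

\begin{corollary}\label{inverse}
There are a ball $U\subset\Omega$ and a bounded linear operator $R$, from the uniform closure of $L\cF(\Omega)$ to $\cF(U)$, such that $LRh=h$ on $U$.
\end{corollary}

\begin{proof}
We claim that for some rational ball $U$, some $\nu$, and some $C$,
\begin{equation}\label{apriori}
\norm\bff_U\le C\norm{L\bff}_\Omega\quad\text{whenever }\bff\perp\nu .
\end{equation}
Otherwise, for each $\nu$, every seminorm $\norm\cdot_U$ is unbounded on the convex set $\{\bff\perp\nu:\norm{L\bff}_\Omega\le1\}$.

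Any $k$ seminorms that are unbounded on a convex set are simultaneously as large as desired at some point of it. This follows by induction on $k$. Indeed, a seminorm that is large enough at one end of a segment can be small at no more than one of $k+1$ equally spaced points on it.

Enumerate the rational balls, and choose $\bff^\nu$ in the above set with norm at least $|\nu|$ on each of the first $|\nu|$ balls. This family contradicts Proposition~\ref{generic} with $M=1$, and \eqref{apriori} follows.

By \eqref{apriori}, the map $L\bff\mapsto\bff|_U$ is well defined and bounded on $V_0=\{L\bff:\bff\perp\nu\}$. It extends to $\overline{V_0}$. The closure of $L\cF(\Omega)$ is the direct sum of $\overline{V_0}$ and a finite-dimensional subspace of $L\cF(\Omega)$, on which $R$ can be defined using a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
Hypothesis (H2) was arranged in \S\ref{sec:weights}. Apply Corollary~\ref{inverse}. On a smaller ball, each $j$--invariant function has the form $F_j\circ q_j$, with $F_j$ continuous on $\R^{k_j}$ and obeying the same bound.
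\end{proof}

\section{Planar webs}\label{sec:planar}

A \emph{weighted web} on an open disc $D\subset\R^2$ consists of two or more $C^1$ functions $u_j$ with pairwise independent gradients, together with continuous nowhere vanishing weights $p_j$. Its $j$--leaves are the components of the level sets of $u_j$. A \emph{relation} is a tuple $\bk$ of $j$--invariant functions with $\sum_jp_jk_j=0$. Convergence of webs means locally uniform convergence of $u_j$, $\nabla u_j$ and $p_j$.

\begin{lemma}\label{touch}
Let $G\subset D$ be open and dense. For each $j$ let $O_j$ be an open union of $j$--leaves, and suppose that $O=\bigcap_jO_j\ne\emptyset$. Suppose that every point of $G$ that lies in all but at most one of the $O_j$ lies in $O$. Then $O$ is dense in $D$, and it contains each component of $G$ that it meets.
\end{lemma}

\begin{proof}
Suppose that a component of $G$ meets $O$ without being contained in it. Then it contains a closed disc whose interior lies in $O$ and which has a boundary point $y\notin O$. At most one leaf through $y$ is tangent to the boundary circle, and the others enter the disc. So $y$ lies in all but at most one $O_j$, a contradiction.

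For density, apply what has just been proved, with $G=D$, to the interiors of the closures of the $O_j$. These sets inherit the hypotheses.
\end{proof}

Taking for $O_j$ the interior of the zero set of $k_j$, we see that a relation that vanishes on a nonempty open set vanishes identically.

\begin{lemma}\label{planar}
Consider a sequence of weighted webs on $D$, indexed by $N$, that converges to a weighted web. Let $G\subset D$ be open and dense, and let $D_0\subset G$ be a closed disc. Let $\bff^N$ be tuples of invariant functions for the $N$-th web, such that $\norm{\bff^N}_{D_0}\le1$ and $\sum_jp_j^Nf_j^N\to0$ locally uniformly on $G$. Then a subsequence converges, locally uniformly on the component of $G$ containing $D_0$, to a relation of the limit web that is defined on all of $D$.
\end{lemma}

\begin{proof}
Let $y,y'$ lie on one $j$--leaf of the limit web. Composing translations in finitely many charts gives local homeomorphisms $\theta^N\to\theta$, converging uniformly near $y'$, with $\theta(y')=y$ and $f_j^N=f_j^N\circ\theta^N$. So the set $O_j$ of points near which $(f_j^N)$ is bounded is a union of $j$--leaves. The same holds for the set $E_j$ of points near which it is bounded and equicontinuous. By Lemma~\ref{touch}, $O=\bigcap O_j$ is dense and contains the component in question.

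Near a point of $G\cap O$, average the equation along short $j$--arcs:
\[
f^N_j(y)=-\sum_{i\ne j}\int\chi(t)\,\big(p_i^Nf_i^N/p_j^N\big)(\Phi^{j,N}_ty)\,dt+o(1).
\]
Here $\chi$ is a continuous probability density with small support. In the $i$-th integral take $u_i^N$ as the variable. The resulting kernels are continuous and converge uniformly, so $(f_j^N)$ is equicontinuous near the point. Thus $E_j\supset G\cap O$. Pass to a subsequence such that $f_j^N\to k_j$ locally uniformly on $E_j$. By density, $\sum p_jk_j=0$ on $\bigcap E_j$.

Finally, let $y\in D$ be arbitrary. For $i\ne j$, the set $E_i$ is a dense open union of $i$--leaves, so it meets the $j$--leaf through $y$ in a dense open subset. That leaf therefore contains a point of $\bigcap_{i\ne j}E_i$. Near this point, $-\sum_{i\ne j}p_ik_i/p_j$ is a continuous extension of $k_j$. Transporting it by $\theta$ gives a continuous extension near $y$. Hence $k_j$ extends continuously to $D$. Invariance and the equation persist by continuity.
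\end{proof}

From now on we are in the setting of Theorem~\ref{thm:three}, with the conventions of \S\ref{sec:twist} and with weights bounded away from zero on $\Omega$. Write $L\bff=\sum_jp_jf_j$. Let $\bff_\Pi$ and $L_\Pi\bff$ be the tuple and the sum restricted to $j\in J_\Pi$.

Let $\Pi$ be integrable. Use coordinates $(y,s)$, with $s=s_\Pi$ and $y\in\R^2$ linear. A \emph{box} is a product $D\times I$ of a disc and an interval in these coordinates. For $j\in J_\Pi$, choose a component $u_j$ of $q_j$ whose differential is independent of $ds$, shrinking $\Omega$ if necessary. Each slice $D\times\{s\}$ then carries a weighted web, depending continuously on $s$. Let $\rk(D,s)$ be the dimension of its space of relations.

\begin{lemma}\label{stable}
After $\Omega$ is shrunk, there are an integer $r=r_\Pi\ge0$ and a tuple $\phi=\phi_\Pi=(\phi_j)_{j\in J_\Pi}$ of bounded $j$--invariant row vectors of length $r$, such that:
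\begin{itemize}
\item[(i)] $\sum_{j\in J_\Pi}p_j\phi_j=0$;
\item[(ii)] if $a\in\R^r$ and $\phi a$ vanishes on a nonempty relatively open part of a slice, then $a=0$;
\item[(iii)] for each box $D\times I\subset\Omega$, the set $\{s\in I:\rk(D,s)=r\}$ is open and dense in $I$.
\end{itemize}
\end{lemma}

\begin{proof}
First, $\rk(D,s)$ is bounded over all slices in a fixed compact set. Otherwise, take a sequence of slices whose ranks tend to infinity, and rescale them to the unit disc. A subsequence of the rescaled webs converges; if the radii tend to zero, the limit is linear with constant weights. Choose relations of norm $1$ on the half-disc that vanish at more and more points of a fixed dense sequence. By Lemma~\ref{planar} a subsequence converges uniformly on the half-disc. Its limit has norm $1$ and vanishes on a dense set, which is absurd.

Next, fix $(D,s)$. Choose a linear map $\Lambda$, consisting of $\rk(D,s)$ evaluations of components at points, that is injective on the relations at level $s$. By Lemma~\ref{planar}, $\Lambda$ is injective on the relations at nearby levels. Moreover, their norms on any given closed subdisc are bounded by $C|\Lambda\bk|$, uniformly for levels near $s$. Thus $\rk(D,\cdot)$ is upper semicontinuous.

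Choose a box $D\times I$ in the compact set that maximizes $r=\min_{s\in I}\rk(D,s)$. Shrink $I$ so that $\rk(D,s)=r$ on $I$, and so that one map $\Lambda$ serves for all $s\in I$. Define $\phi(\cdot,s)$ to be the basis of relations for which $\Lambda\phi$ is the identity. By Lemma~\ref{planar} it is jointly continuous. Shrink $\Omega$ to a ball compactly contained in this box.

Then (i) holds, and (ii) follows from the remark after Lemma~\ref{touch}. In any smaller box the rank is at least $r$, by (ii). By maximality it equals $r$ somewhere in every subinterval. Upper semicontinuity now gives (iii).
\end{proof}

\begin{lemma}\label{leaf}
Let $D\times I\subset\Omega$, and let $s_0\in I$ satisfy $\rk(D,s_0)=r$. Let $G\subset D$ be open and dense, and let $D_0\subset G$ be a closed disc. There are an open interval $I_0\ni s_0$, a compact $K\subset G$, and a constant $C$ such that every tuple $\bff_\Pi$ of invariant functions on $D\times I$ satisfies
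\[
\norm{\bff_\Pi-\phi\,a(s)}_{D_0\times I_0}\le C\norm{L_\Pi\bff}_{K\times I_0}.
\]
Here $a(s)=A(s)\Lambda\bff_\Pi(\cdot,s)$, where $\Lambda$ is a fixed list of evaluations at points of $D_0$, and $A$ is a fixed continuous matrix.
\end{lemma}

\begin{proof}
By (ii), $\Lambda$ can be chosen with $\Lambda\phi(\cdot,s_0)$ invertible. Set $A(s)=(\Lambda\phi(\cdot,s))^{-1}$. Suppose that the conclusion fails, and let $K$ exhaust $G$. We obtain levels $s_N\to s_0$ and tuples on those slices that have norm $1$ on $D_0$, are annihilated by $\Lambda$, and have weighted sums tending to zero locally uniformly on $G$. Lemma~\ref{planar} yields a nonzero relation on $D\times\{s_0\}$ annihilated by $\Lambda$. But every relation on that slice is of the form $\phi a$, a contradiction.
\end{proof}

\begin{corollary}\label{leafcor}
Let $\bff$ be a family in $\cF(\Omega)$. Call $s\in I$ \emph{good} if $L_\Pi\bff$ is $M$--bounded at a dense set of points of $D\times\{s\}$. Suppose that $s_0$ is good and $\rk(D,s_0)=r$. Then there are an open interval $I_0\ni s_0$ and a family $a$ of continuous functions on $I_0$ such that, for every good $s\in I_0$, the family $\bff_\Pi-\phi a$ is $M$--bounded at a dense set of points of $D\times\{s\}$.

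If $\bff$ is weakly $M$--bounded at some point of $D\times\{s_0\}$, then $a$ can be taken weakly $M$--bounded on $I_0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{leaf}, with $G$ the set of $y$ such that $L_\Pi\bff$ is $M$--bounded at $(y,s_0)$. Shrink $I_0$ so that $\norm{L_\Pi\bff}_{K\times I_0}\lesssim M$. Then $\bff_\Pi-\phi a$ is $M$--bounded at some point of each slice with $s\in I_0$. On a good slice, apply Lemma~\ref{touch}, with $O_j$ the set of points of the slice at which $f_j-\phi_ja$ is $M$--bounded.

For the last assertion, choose $D_0\times I_0$ inside a neighborhood on which $\bff$ is weakly $M$--bounded, and use the formula for $a$.
\end{proof}

Carry out Lemma~\ref{stable} for each integrable $\Pi$, and extend $\phi_\Pi$ by zero to indices outside $J_\Pi$. Define
\[
\cG=\Big\{\sum_{\Pi\text{ integrable}}\phi_\Pi\cdot(a_\Pi\circ s_\Pi):\ a_\Pi\in C(\R,\R^{r_\Pi})\Big\}.
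\]
Every $\gamma\in\cG$ satisfies $L\gamma=0$. Write $\dist_U(\bff,\cG)=\inf_{\gamma\in\cG}\norm{\bff-\gamma}_U$.

\section{Propagation from a small ball}\label{sec:prop}

We shrink $\Omega$ once more, keeping its center fixed. Let $\Omega_0$ be the concentric ball whose radius is $\frac1{20}$ that of $\Omega$.

\begin{proposition}\label{propagate}
If $\Omega$ is sufficiently small, the following holds. Let $\bff$ be a family in $\cF(\Omega)$ with $\norm{L\bff}_\Omega\lesssim M$. Suppose that $\bff$ is generically weakly $M$--bounded on $\Omega$, and is $M$--bounded at one point $x_0\in\Omega_0$. Then for some family $\gamma$ in $\cG$, the family $\bff-\gamma$ is generically $M$--bounded on $\Omega_0$.
\end{proposition}

\begin{proof}
We begin with the linear model, in which each $X_j$ is replaced by its value at the center of $\Omega$. Let $n_\Pi$ be a unit normal to $\Pi$ there, and set $\ell_\Pi(z)=z\cdot n_\Pi$. Say that $j$ is \emph{accessible} at $z$ if the $j$--leaf through $z$ enters the open unit ball before leaving $\{|z|<5\}$. We make three choices, in order.
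\begin{itemize}
\item[(a)] Choose small neighborhoods $Q_\Pi^\pm$ of $\pm n_\Pi$, with disjoint closures, on whose closures every $j\notin J_\Pi$ is accessible. This is possible because $X_j\cdot n_\Pi\ne0$. For integrable $\Pi$, take them to be boxes.
\item[(b)] Choose $\sigma>0$ so that each cap $\{|z|\le1+\sigma,\ \pm\ell_\Pi\ge1-\sigma\}$ lies in $Q_\Pi^\pm$.
\item[(c)] Choose $\eta\in(0,\sigma)$ so that all but at most one index is accessible at each point of
\[
A=\{|z|\le1+\eta,\ |\ell_\Pi|\le1-\sigma/4\text{ for all }\Pi\}.
\]
This is possible because a point with $|z|\le1+\eta$ at which $i$ and $j$ are both inaccessible lies within $O(\eta^{1/2})$ of $\pm n_{\Pi_{ij}}$.
\end{itemize}
By compactness, these properties survive small perturbations.

Now write $x=x_0+\varrho z$, where $0<\varrho\le\operatorname{diam}\Omega_0$. If $\Omega$ is small, the rescaled leaves are uniformly close to the model lines. For integrable $\Pi$, a suitable affine function of $s_\Pi$ is uniformly $C^1$--close to $\ell_\Pi$; we use it in place of $\ell_\Pi$. Then (a)--(c) hold for the actual leaves and boxes, with $\sigma,\eta$ independent of $x_0$ and $\varrho$.

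Suppose that $\bff$ is generically $M$--bounded on $\{|z|<1\}$. We show that after subtraction of a family in $\cG$, it is generically $M$--bounded on $\{|z|<1+\eta\}$, and is still generically weakly $M$--bounded on $\Omega$. Finitely many repetitions of this step prove the proposition.

If $j$ is accessible at a point, then $f_j$ is generically $M$--bounded near that point. By (c) and the equation, $\bff$ is generically $M$--bounded near $A$. By (a), the functions $f_j$ with $j\notin J_\Pi$, and hence also $L_\Pi\bff$, are generically $M$--bounded on $Q_\Pi^\pm$.

If $\Pi$ is twisted, the system indexed by $J_\Pi$ satisfies (H1) and (H2). Proposition~\ref{generic}, applied on balls in $Q^\pm_\Pi$, shows that $\bff$ is generically $M$--bounded there.

Let $\Pi$ be integrable, and write $Q_\Pi^\pm=D\times I$. A dense open subset of $D\times I$ has dense slices for a residual set of $s$. So by Lemma~\ref{stable}(iii), both parts of Corollary~\ref{leafcor} apply at a dense set of levels $s_0$. Choose disjoint open intervals $I_1,I_2,\dots$, with dense union in $I$, carrying families $a_1,a_2,\dots$ as in that corollary. Define
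\[
a^\nu=\sum_{k\le|\nu|}\chi_{k,\nu}\,a_k^\nu ,
\]
where $\chi_{k,\nu}\in C_c(I_k)$ equals $1$ at distance at least $1/|\nu|$ from the endpoints. Near each point of $I_k$, eventually $a=a_k$. Hence $\bff-\phi_\Pi a$ is generically $M$--bounded on $Q_\Pi^\pm$, and $a$ is generically weakly $M$--bounded on $\R$.

Let $\chi$ be a continuous function of $s_\Pi$, with values in $[0,1]$, that vanishes where $\pm\ell_\Pi\le1-\sigma$ and equals $1$ where $\pm\ell_\Pi\ge1-\sigma/2$. Subtract $\chi\phi_\Pi a$ from $\bff$. Within $\{|z|<1+\eta\}$ this changes $\bff$ only on the cap in (b), so the subtractions for different caps do not interfere. On the cap, the new family is $(1-\chi)\bff+\chi(\bff-\phi_\Pi a)$. The part of the cap where $\pm\ell_\Pi\le1-\sigma/2$ lies in $A$, so the new family is generically $M$--bounded on the cap. Generic weak $M$--boundedness on $\Omega$ is preserved because $s_\Pi$ is a submersion.
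\end{proof}

\section{Removal of the exceptional set}\label{sec:removal}

\begin{proposition}\label{remove}
There is a ball $U\Subset\Omega_0$, depending only on the $p_j$ and $q_j$, with the following property. If a family $\bff$ in $\cF(\Omega)$ is generically $M$--bounded on $\Omega_0$ and $\norm{L\bff}_\Omega\lesssim M$, then $\dist_U(\bff,\cG)\lesssim M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{stable}(iii), choose nested boxes $D_\Pi\times I_\Pi\subset\Omega_0$, one for each integrable $\Pi$, with $\rk(D_\Pi,s)=r_\Pi$ for all $s\in I_\Pi$. Let $U_1$ be a ball compactly contained in $\Omega_0$ and in all these boxes. Apply Lemma~\ref{twist} successively to obtain a ball $U_2\subset U_1$ that serves for every ordered pair $(i,j)$ with $\Pi_{ij}$ twisted. Take any ball $U\Subset U_2$.

Let $Z_j$ be the set of points of $\Omega_0$ at which $f_j$ is not $M$--bounded. It is closed and nowhere dense, and it is a union of $j$--leaves. So it meets each surface transverse to $X_j$ in a nowhere dense subset. For integrable $\Pi$, it follows that \emph{every} $s\in I_\Pi$ is good.

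Cover $s_\Pi(\overline{U_1})$ by finitely many intervals furnished by Corollary~\ref{leafcor}, with families $a_k$. Choose nonnegative continuous functions $\chi_k$, compactly supported in these intervals, with $\sum\chi_k=1$ near $s_\Pi(\overline{U_1})$. Set $a_\Pi=\sum\chi_ka_k$. Then $\bff-\phi_\Pi a_\Pi$ is $M$--bounded at a dense set of points of every level surface of $s_\Pi$ in $U_1$.

Both $\bff$ and $\bff-\phi_\Pi a_k$ are generically $M$--bounded in the relevant box. So by Lemma~\ref{stable}(ii), $a_\Pi$ is generically $M$--bounded on $\R$. Moreover, $s_\Pi$ restricts to a submersion on each level surface of $s_{\Pi'}$ when $\Pi'\ne\Pi$. We may therefore subtract all the terms $\phi_\Pi a_\Pi$ at once. After doing so, the sets $Z_j$ remain nowhere dense, and $Z=U_1\cap\bigcup_jZ_j$ satisfies
\begin{equation}\label{noleaf}
Z\text{ contains no nonempty open part of a level surface of any }s_\Pi .
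\end{equation}
By the equation, each point of $Z$ lies in at least two of the $Z_j$.

It suffices to show that $Z\cap U_2=\emptyset$. Suppose that some $Z_j$ meets $U_2$. It then contains a $j$--arc in $U_2$. This arc is covered by the other closed sets $Z_i$, so one of them contains a subarc. Let $x$ be an interior point of that subarc, and define
\[
\psi(t_1,t_2)=\Phi^i_{t_2}\Phi^j_{t_1}(x)
\]
on a thin open rectangle containing the origin. If $\Pi_{ij}$ is twisted, let the rectangle contain $(0,t_{ij})$ as well. Then $\psi$ is a $C^1$ immersion into $Z_i\cap U_1$.

Each nonempty open set of parameters has a nonempty open subset that $\psi$ maps into a single $Z_l$ with $l\ne i$. There $X_l$ is tangent to the surface, since otherwise $Z_l$ would have interior points. Thus for a dense set of parameters the tangent plane belongs to one of our plane fields. By continuity this holds for all parameters. By \eqref{separated} and connectedness, the plane field is the same throughout, and evaluation at $t_2=0$ shows that it is $\Pi_{ij}$.

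If $\Pi_{ij}$ is integrable, this contradicts \eqref{noleaf}. If it is twisted, the tangent plane at $(0,t_{ij})$ is $d\Phi^i_{t_{ij}}\Pi_{ij}(x)$, which does not contain $X_j$ by Lemma~\ref{twist}. This is again a contradiction.
\end{proof}

\section{A local gain}\label{sec:gain}

\begin{proposition}\label{gain}
Every ball $U\subset\Omega$ contains a ball $b\Subset U$ with the following property. Let $\bff$ be a family in $\cF(\Omega)$ with $\norm\bff_U\lesssim1$ and $\norm{L\bff}_U\to0$. Then for each $\eps>0$ there is a tuple $\bk$ of continuous functions on $\overline b$, independent of $\nu$, such that eventually $\dist_b(\bff-\bk,\cG)\le\eps$.
\end{proposition}

\begin{proof}
Choose $x_0\in U$ at which the conclusion of Lemma~\ref{twist}, with $B=U$, holds for every ordered pair with $\Pi_{ij}$ twisted. For integrable $\Pi_{ij}$ put $t_{ij}=0$. For $x$ near $x_0$, let $\pi_j(x)$ be the point where the $j$--leaf of $x$ meets a fixed transverse plane through $x_0$. Write $x_1=\Phi^j_{t_1}\pi_j(x)$ and $x_2=\Phi^i_{t_2}x_1$. Let $\chi$ be a continuous probability density supported very near $0$. Using the equation at $x_1$ and at $x_2$, and averaging, we obtain
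\[
f_j(x)=\sum_{i\ne j}\sum_{l\ne i}\iint\chi(t_1)\chi(t_2-t_{ij})\,
\frac{p_i(x_1)p_l(x_2)}{p_j(x_1)p_i(x_2)}\,f_l(x_2)\,dt_1\,dt_2+o(1),
\]
uniformly near $x_0$. Each term is bounded and $j$--invariant.

Suppose that $\Pi_{ij}$ is twisted, or that $X_l\notin\Pi_{ij}$. Then $X_l$ is transverse to the surface $(t_1,t_2)\mapsto x_2$. We can take $q_l(x_2)$ as the integration variable, and the term is equicontinuous.

In the remaining case, $j,i,l\in J_\Pi$ for an integrable $\Pi$, and $x,x_1,x_2$ lie on one slice. Substituting $u_l(x_2)$ for $t_2$ shows that the term is \emph{equicontinuous along slices}, that is, equicontinuous in $y$ uniformly in $s$. Collecting terms, we have near $x_0$
\begin{equation}\label{split}
\bff=\sum_{\Pi\text{ integrable}}\bg_\Pi+\mathbf e+o(1).
\end{equation}
Here $\mathbf e$ is bounded and equicontinuous. Each $\bg_\Pi$ is a bounded tuple of invariant functions, indexed by $J_\Pi$, that is equicontinuous along the slices of $\Pi$.

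Let $H_\Pi=L\bg_\Pi$. We claim that each $H_\Pi$ converges uniformly near $x_0$. In the coordinates $(y,s)$ of $\Pi$, choose a direction $v$ in the $y$--plane along which every other $s_{\Pi'}$ has nonzero derivative near $x_0$. Define
\[
A_\delta H(y,s)=\int\chi(t)H(y+\delta tv,s)\,dt .
\]
As $\delta\to0$, $A_\delta H_\Pi\to H_\Pi$ uniformly in the point and in $\nu$. For fixed $\delta$ and $\Pi'\ne\Pi$, the family $A_\delta H_{\Pi'}$ is equicontinuous. To see this, take $s_{\Pi'}$ as the integration variable and use equicontinuity along the slices of $\Pi'$. Since $\sum_{\Pi'}H_{\Pi'}+L\mathbf e\to0$, the Arzel\`a--Ascoli theorem shows that $A_\delta H_\Pi$ converges uniformly along the ultrafilter. The claim follows.

Apply Lemma~\ref{leaf} with $G=D$ to each integrable $\Pi$ in turn, in nested boxes near $x_0$. This produces a ball $b$ and a small neighborhood $W$ of $x_0$ such that
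\[
\dist_b(\bg_\Pi^\nu-\bg_\Pi^{\nu'},\cG)\le C\norm{H_\Pi^\nu-H_\Pi^{\nu'}}_W .
\]
Fix an index $\nu'$ for which $\mathbf e^{\nu'}$ and all the $H_\Pi^{\nu'}$ are sufficiently close to their limits. By \eqref{split}, the tuple $\bk=\sum_\Pi\bg_\Pi^{\nu'}+\mathbf e^{\nu'}$ has the required property.
\end{proof}

\section{Completion of the proofs of Theorems~\ref{main} and \ref{thm:three}}\label{sec:complete}

We may assume that $|J|\ge2$. Let $U$ be the ball of Proposition~\ref{remove}. We claim that for some $\nu$ and some $C$,
\begin{equation}\label{final}
\dist_U(\bff,\cG)\le C\norm{L\bff}_\Omega\quad\text{for all }\bff\in\cF(\Omega)\text{ with }\bff\perp\nu .
\end{equation}
If not, there is a family satisfying
\begin{equation}\label{contrary}
\bff^\nu\perp\nu,\qquad\dist_U(\bff^\nu,\cG)=1,\qquad\norm{L\bff^\nu}_\Omega\le1/|\nu| .
\end{equation}

Subtracting a family in $\cG$ makes $\bff$ bounded on $U$. So Proposition~\ref{gain} gives, for each $\eps>0$, a fixed $\bk$ with $\dist_b(\bff-\bk,\cG)\le\eps$ eventually. By the Hahn--Banach theorem there is a vector measure on $\overline b$, of norm at most $1$, that annihilates $\cG$ and takes the value $\dist_b(\bk,\cG)$ on $\bk$. Eventually it annihilates $\bff$ as well. Hence $\dist_b(\bk,\cG)\le\eps$, and eventually $\dist_b(\bff,\cG)\le2\eps$. The scale
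\[
M=\dist_b(\bff,\cG)+1/|\nu|
\]
therefore tends to zero. Choose a family $\gamma$ in $\cG$ with $\norm{\bff-\gamma}_b\le M$.

We next replace $\gamma$ by a family that is weakly $M$--bounded on all of $\Omega$. There is nothing to do if $\cG=\{0\}$. Otherwise, the map $(a_\Pi)\mapsto\sum\phi_\Pi a_\Pi$ is a system of the kind treated in \S\ref{sec:nofirst}, with inner mappings $s_\Pi$ and matrix weights $\phi_\Pi$. It satisfies (H1) because distinct plane fields span $\R^3$, and (H2) by Lemma~\ref{stable}(ii). Let $R$ be the operator that Corollary~\ref{inverse} furnishes for this system on $b$, and put $(a_\Pi)=R\gamma$.

The integral of a component of $R\gamma$ against a fixed measure is a bounded linear functional of $\gamma|_{\overline b}$. So it is given by a vector measure on $\overline b$. That measure eventually annihilates $\bff$, and hence its value on $\gamma$ is $\lesssim M$. Thus each $a_\Pi$ is weakly $M$--bounded. Restrict $a_\Pi$ to a short transverse segment, regard it as a function of $s_\Pi$, and multiply by a cutoff. We obtain a family $\gamma'$ in $\cG$ that agrees with $\gamma$ on a smaller ball and is weakly $M$--bounded at every point of $\Omega$.

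Now $\bff-\gamma'$ satisfies the hypotheses of Proposition~\ref{propagate}. After a further subtraction it is generically $M$--bounded on $\Omega_0$. Proposition~\ref{remove} then gives $\dist_U(\bff,\cG)\lesssim M\to0$, contradicting \eqref{contrary}. This proves \eqref{final}.

Since $L\cG=0$, inequality \eqref{final} says that each $h$ in $V_0=\{L\bff:\bff\perp\nu\}$ equals $L\bff'$ on $U$, for some $\bff'\in\cF(U)$ with $\norm{\bff'}_U\le2C\norm h_\Omega$. Summing an absolutely convergent series extends this to $\overline{V_0}$, with a larger constant. The closure of $L\cF(\Omega)$ is the direct sum of $\overline{V_0}$ and a finite-dimensional subspace of $L\cF(\Omega)$, so the statement extends to that closure too. On a smaller ball, invariant functions factor through the $q_j$. This is the local representation property. Theorems~\ref{thm:three} and \ref{main} now follow from \S\ref{sec:reductions}. \qed

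\section{Remarks and questions}\label{sec:remarks}

\noindent(1) Question~\ref{Q1} remains open for $k\ge3$ when some of the inner mappings share first integrals. For $k=2$, we have not treated one foliation that carries several independent weights and also shares a first integral with another. One missing ingredient, in both cases, is an analogue of Lemma~\ref{stable}. We bounded the number of relations on small discs by rescaling. Rescaling can destroy both the twisting of a plane field and the independence of several weights.

\begin{question}
Under {\rm(H1)} and {\rm(H2)}, is there a ball such that the spaces of solutions of $L\bff=0$ on its sub-balls have uniformly bounded dimensions?
\end{question}

\noindent(2) Fridman's conclusion for $C^2$ mappings holds in $L^2$, whereas ours concerns the uniform norm. We do not show that the annihilating measure in Theorem~\ref{main} can be taken absolutely continuous.

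\medskip
\noindent(3) The proofs are by contradiction, and they give no estimate for the constant in Question~\ref{Q2}.

\end{document}
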